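# Accelerating State Vector Simulation Using Instance-Optimal Circuit Splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Circuit splitting collects gates into groups on at most $k$ qubits, so that a simulator traverses the state vector once per group. Existing splitters are heuristics or integer programs. We give a splitter that is provably within a constant factor of the minimum number of groups and is asymptotically cheaper than one simulation. For $m$ gates on $W$ qubits it reaches ratio 14 in time $O(1.84^Wm)$, and a constant ratio in time $O(2^{\delta W}m)$ for every $\delta>0$. We also prove that, for every circuit, the minimum number of groups determines the optimal memory traffic within a factor of 12. This holds against all schedules that reorder gates, fuse them or recompute amplitudes. Together, the two results give a simulator whose traffic is optimal up to a constant on every circuit. Under the Unique Games Conjecture, no polynomial-time splitter has a constant ratio unless P = NP.

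---

State vector simulators are the standard tool for training and testing variational quantum models. They store $2^W$ amplitudes for $W$ qubits, and a gate performs only a few operations on each. Once the state outgrows the cache, data movement dominates the running time.

Circuit splitting reduces this movement by applying a whole group of gates in one traversal. Stenzel et al. [1] use it in their simulator Qandle. They form groups greedily, support the method with benchmarks, and leave the search for an optimal split as future work. This raises two questions: can a good split always be found cheaply, and can a different use of the cache do much better than every split? We answer the first positively and, for schedules that compute intermediate amplitudes, the second negatively.

The contributions of this paper are

1. a splitter with a constant approximation ratio whose running time is linear in the number of gates and $o(2^W)$ per gate (Theorem 1),
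2. a lower bound showing that splitting has optimal memory traffic, up to a constant, on every circuit (Theorem 2), and
3. a hardness result explaining why the splitter does not run in polynomial time (Theorem 3).

Section I fixes the model and Section II reviews earlier work. Section III describes the techniques, Section IV analyzes them, and Section V concludes. All results are theoretical, and no benchmarks are reported.

## I. Preliminaries

### A. Symbols

| Symbol | Description |
|---|---|
| $C=(g_1,\dots,g_m)$ | Circuit, also viewed as a set of gates |
| $W$ | Number of qubits |
| $q(G)$ | Qubits touched by a set $G$ of gates |
| $w(G)$ | Width of $G$, the size of $q(G)$ |
| $k$ | Largest permitted width of a group |
| $s_k$ | Minimum number of groups in a $k$-split |
| $M$ | Cache size in amplitudes |
| $Q^*(M)$ | Minimum number of loads of any schedule |

We assume that every qubit is used and that every gate acts on between 1 and $k\le W$ qubits.

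### B. State Vector Simulation

Two gates that are consecutive on a qubit are joined by a *wire*, directed from the earlier gate to the later one. The earlier gate is a *predecessor* of the later one. A *prefix* is a set of gates closed under taking predecessors.

The state after a prefix $I$ does not depend on the order in which its gates are applied, provided the wires are respected. We label its amplitude at $x\in\{0,1\}^W$ by $(I,x)$.

For a set $A$ of qubits, an *$A$-tile* is a set of $2^{|A|}$ strings that agree outside $A$. Gates supported in $A$ act on each $A$-tile separately.

### C. Concept of Splits

A *$k$-split* is an ordered partition $G_1,\dots,G_s$ of the gates into groups of width at most $k$, such that no wire leads to an earlier group. A wire between different groups is *cut*. Group indices never decrease along a qubit, so the set $F$ of cut wires satisfies

$$\sum_i w(G_i)=W+|F|. \tag{1}$$

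For any set $F$ of wires, its *components* are the connected components of the gates after deleting $F$ and ignoring directions. Call $F$ *admissible* if every component has width at most $k$ and contracting the components leaves no directed cycle or loop.

The cut set of a $k$-split is admissible. Conversely, listing the components of an admissible $F$ in topological order gives a $k$-split with cut set $F$. Restricting a split to a contiguous part of the circuit gives a split of that part.

### D. Concept of Schedules

A machine has unbounded slow memory and a cache holding at most $M$ amplitudes. Initially the cache is empty and slow memory holds the input amplitudes $(\emptyset,x)$. A *schedule* is a sequence of the following operations.

- **Load, store or discard** one amplitude.
- **Compute.** Choose prefixes $J\subsetneq I$ and a $q(I\setminus J)$-tile $X$. If the cache holds $(J,x)$ for all $x\in X$, produce $(I,x)$ for any of the $x\in X$. Other values may be discarded in the same step.

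The schedule must produce every $(C,x)$. Its cost is the number of loads. Gate coefficients are free.

Thus a schedule may fuse gates, recompute values, and use different gate orders in different parts of the state. It treats gates as dense matrices. It does not exploit zero amplitudes or algebraic identities, and it does not keep partial sums between steps.

## II. Related Work

### A. Qandle and Other Heuristics

Qandle [1] caches partial gate matrices and limits their size by splitting the circuit along its CNOT dependency graph. Häner and Steiger [2] and qsim [3] also cluster gates heuristically. Fang et al. [4] formulate splitting as acyclic partitioning into the fewest parts, which is the problem studied here. Kawase [5] extends gate fusion to the backward pass. We know of no constant-factor guarantee for these methods.

### B. Atlas and Other Exact Methods

Özkaya and Çatalyürek [6] give an integer program for acyclic partitioning. Atlas [7] minimizes the number of simulation stages by integer programming. Morse et al. [8] enumerate small blocks and select an optimal cover, and report good practical scaling. These methods rely on general solvers, whose worst-case time is exponential in the size of the program.

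For the related problem of wire cutting, Idan et al. [9] prove NP-completeness and handle a constant number of cuts by enumeration. We do not claim NP-hardness by itself as new.

### C. Lower Bounds on Memory Traffic

Hong and Kung [10] introduced the red-blue pebble game and determined the traffic of the FFT graph. That graph corresponds to a circuit with one gate per qubit. Our lower bound uses their division of a schedule into phases. Counting paths through the computation is also an established tool [11]. Lower bounds of this kind depend on the permitted operations, and algebraic algorithms can beat the FFT's operation count [12].

### D. Contribution

To our knowledge, Theorem 1 is the first constant-factor guarantee for splitting that costs less than the simulation it plans. Theorem 2 extends the FFT bound to every circuit, with the gate order left to the schedule. Its proof extracts a split from an arbitrary schedule by a random walk.

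Two further ingredients are borrowed. Our windows are charged to the optimum like the phases in the analysis of paging [13]. The final merging step is next-fit bin packing.

## III. Performance Enhancing Techniques

### A. Tiled Execution

Given a split, process its groups in order. For a group $G$, load each $q(G)$-tile, apply the gates of $G$ in place, and store the tile. This needs a cache of $2^k$ amplitudes and makes $2^W$ loads and $2^W$ stores per group. Hence

$$Q^*(2^k)\le 2^Ws_k. \tag{2}$$

No gate has to be expanded to a larger matrix. A cached group matrix, as in Qandle, can be used instead with the same amplitude traffic.

### B. Windowed Circuit Splitting

Fix a real $r>0$ and set the cut budget $\tau=\lfloor W/r\rfloor$. The splitter repeatedly finds the longest initial stretch of the remaining gates that can be split with at most $\tau$ cuts. We call this stretch a *window*.

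Let $h_1,h_2,\dots$ be the remaining gates. Put one dummy identity gate on each qubit in front of them. A *candidate of length $t$* is a set $F$ of wires among the dummies and $h_1,\dots,h_t$. The only candidate of length 0 is empty. Candidates are extended as follows.

1. Find the components that contain the predecessors of $h_{t+1}$.
2. If there is only one, leave $F$ unchanged.
3. Otherwise choose one bit for each of them, in a fixed order. A bit 1 adds to $F$ all wires from that component into $h_{t+1}$.
4. Generate only extensions with $|F|\le\tau$. An extension *survives* if it is admissible, and only survivors are extended further.

The window is $h_1,\dots,h_t$ for the largest $t$ that has a survivor. Take a smallest survivor of that length, output its components in topological order without the dummies, and continue with $h_{t+1}$.

When all gates are placed, scan the groups in order. Merge each group into the current one if the union has width at most $k$, and otherwise start a new group.

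### C. Additional Optimizations

With more planning time, connected groups can be chosen optimally under any width-dependent cost. An example is $\gamma(w)=a+2^w$, which models a traversal followed by a dense multiplication. The method is the standard dynamic program over a path decomposition, with an ordering kept in the state as for directed feedback vertex set [14].

**Proposition 1.** *For any cost table $\gamma$, one can find with $2^{O(W\log W)}m$ operations a $k$-split whose cost $\sum_i\gamma(w(G_i))$ is at most that of every $k$-split into connected groups.*

*Proof.* Process the gates in order. Call a group *open* if it contains the latest gate on some qubit. A state records the ordered list of open groups, their widths so far, and the group holding the latest gate on each touched qubit. There are at most $(W+1)^Wk^W$ states.

The next gate joins an open group, or a new group inserted into the list. That group must not precede the group of any predecessor. Its width grows by the number of the gate's qubits whose latest gate is not already in it. Reject widths above $k$, and charge $\gamma$ when a group closes or the circuit ends.

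Every sequence of transitions yields a $k$-split with the charged cost. Conversely, a connected group with gates on both sides of some time contains a wire crossing that time, so it is open then. Every split into connected groups is therefore a sequence of transitions. A shortest-path computation finishes the proof. ∎

## IV. Analysis and Evaluation

### A. Execution Time

The window search is efficient because it branches only $O(W+\tau)$ times along any path, however many gates the window contains. Let $\mu_t$ be the minimum number of cuts in a $k$-split of $h_1,\dots,h_t$.

**Lemma 1.** *A survivor of length $t$ exists if and only if $\mu_t\le\tau$. In that case a smallest survivor has $\mu_t$ wires. At most $\binom{2W+2\tau}{\tau}$ candidates of each length are generated.*

*Proof.* Deleting the dummies from a survivor $F$ gives a split with at most $|F|$ cuts. Hence $\mu_t\le|F|\le\tau$.

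Conversely, suppose $\mu_t\le\tau$ and take a split with $\mu_t$ cuts. Put each dummy in the group of the first gate on its qubit, or in a group of its own if there is no such gate. This adds no cuts.

While some $h_i$ has all its predecessors in one group earlier than its own, move $h_i$ into that group. The move respects the wires and increases no width. If $h_i$ acts on $a$ qubits, its $a$ incoming wires cease to be cut and at most $a$ outgoing wires become cut. The sum of the gates' group indices decreases, so the process ends with a split that has at most $\mu_t$ cuts.

Restrict the cut set of this split to the dummies and $h_1,\dots,h_i$. Each restriction is admissible, and each of its components lies within one group. The wires from a component into $h_{i+1}$ are therefore all cut or all uncut. If they all come from one component, they are uncut, because no further move is possible. So the search generates all these restrictions, and they survive.

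For the count, consider a step that chooses $z$ zeros and $o$ ones, where $z+o\ge2$. It changes the number of components by $1-z$. Steps without a choice leave this number unchanged. There are $W$ components initially and always at least one, so $\sum(z-1)\le W-1$, summed over the steps with a choice. Moreover,

$$z+o\le 2(z-1)+2o.$$

A candidate that chose $u$ ones in total has thus chosen at most $2W+2u$ bits, and $u\le|F|\le\tau$.

Among candidates of equal length, no bit string is a prefix of another, since the bits determine the process. Append $\tau-u$ ones to each string and pad it with zeros to length $2W+2\tau$. This maps the candidates injectively to strings with exactly $\tau$ ones. ∎

**Theorem 1.** *For every $r>0$, windowed splitting returns a $k$-split with at most $\lceil 2(1+r)s_k\rceil$ groups in time*

$$\big(2e(r+1)\big)^{W/r}\,(W+\tau)^{O(1)}\,m .$$

*Its working memory is polynomial in $W+\tau$ and linear in $m$.*

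*Proof.* Since $\mu_1=0$, every window is nonempty. Let there be $p$ windows, and let $F^*$ be the cut set of a split with $s_k$ groups.

By Lemma 1, every window except the last, together with the gate following it, needs more than $\tau$ cuts. So $F^*$ has at least $\tau+1$ wires inside each such extended window. Consecutive extended windows share one gate and no wire. Hence

$$(p-1)(\tau+1)\le|F^*|.$$

Inside each window the algorithm cuts no more wires than $F^*$ does. At most $W$ wires cross each boundary between windows. Since $\tau+1>W/r$, the number of cuts before merging is at most

$$|F^*|+W(p-1)\le(1+r)|F^*|.$$

By (1), the total width before merging is at most $(1+r)(W+|F^*|)\le(1+r)ks_k$.

Suppose merging leaves $s$ groups. The constituents of any two consecutive groups have total width at least $k+1$. Therefore $\lfloor s/2\rfloor(k+1)\le(1+r)ks_k$. This gives $2\lfloor s/2\rfloor<2(1+r)s_k$, and so $s\le\lceil2(1+r)s_k\rceil$.

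A candidate has at most $W+\tau$ components. To extend and test it, we need only their qubit sets, the cut wires between them, and the component of each qubit's latest gate. Each generated candidate thus costs $(W+\tau)^{O(1)}$ time.

A window of $t$ gates generates candidates of length at most $t+1$. The total time is therefore $\binom{2W+2\tau}{\tau}(W+\tau)^{O(1)}m$. Depth-first search stores only the $O(W+\tau)$ branching steps on its current path, and the best candidate is recovered by replaying its bits.

Finally, put $\xi=1/(2r+1)$. Using $\tau\le W/r$,

$$\binom{2W+2\tau}{\tau}\le \xi^{-\tau}(1+\xi)^{2W+2\tau}\le\left[\frac{1+\xi}{\xi}\,(1+\xi)^{1/\xi}\right]^{W/r}\le\big(2e(r+1)\big)^{W/r}. \qquad ∎$$

For $r=6$ we have $(14e)^{1/6}<1.835$, which gives ratio 14 in time $O(1.84^Wm)$. Gate-by-gate simulation takes $\Omega(2^Wm)$ operations. As $r$ grows, the base tends to 1. In the other direction, $r=\varepsilon/2$ gives $\lceil(2+\varepsilon)s_k\rceil$ groups in time $2^{O(W/\varepsilon)}m$.

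### B. Memory Traffic

We now show that (2) is tight for every circuit. Fix a schedule with $Q$ loads.

Each time a value enters the cache, it creates a new *occurrence*, labelled by its amplitude. The *parents* of a computed occurrence are its operands, one for each string of the tile. The parent of a loaded occurrence is the occurrence whose store wrote that copy. A load of an original input has no parent.

Parents are always created earlier than their children. The *backward walk* repeatedly moves to a uniformly random parent until there is none.

**Lemma 2.** *A walk started at an occurrence of $(I,x)$ visits an occurrence of $(J,y)$ with probability at most*

$$h(I,x)=\begin{cases}2^{-w(I\setminus J)}&\text{if }J\subseteq I\text{ and }x,y\text{ agree outside }q(I\setminus J),\\0&\text{otherwise.}\end{cases}$$

*Proof.* Use induction on the creation time of the starting occurrence. If $(I,x)=(J,y)$, the bound is 1. Otherwise, a loaded occurrence has either no parent or a parent with the same label, and the claim follows.

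It remains to treat an occurrence computed from a prefix $I'\subsetneq I$. If $J\not\subseteq I'$, the probability is 0. Otherwise put $A=q(I\setminus I')$ and $B=q(I'\setminus J)$, so that $q(I\setminus J)=A\cup B$.

By induction, the probability is at most the average of $h(I',x')$ over the $A$-tile of $x$. This average vanishes unless $x$ and $y$ agree outside $A\cup B$. If they do, a fraction $2^{-|A\setminus B|}$ of the strings $x'$ agree with $y$ outside $B$, and each contributes $2^{-|B|}$. The average is then $2^{-|A\cup B|}=h(I,x)$. ∎

**Theorem 2.** *For every circuit and all positive integers $M,L$ with $M+L<2^{k+1}$,*

$$Q^*(M)\ \ge\ \frac{L}{M+L}\left(1-\frac{M+L}{2^{k+1}}\right)2^Ws_k. \tag{3}$$

*In particular,*

$$\tfrac1{12}\,2^Ws_k\ \le\ Q^*(2^k)\ \le\ 2^Ws_k .$$

*Proof.* **Phases.** Divide the schedule into $\lceil Q/L\rceil$ consecutive phases with at most $L$ loads each. Let $D_i$ contain the occurrences that are in the cache when phase $i$ starts or are loaded during it. Put $D=\bigcup_iD_i$. The cache is initially empty, so

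$$|D_i|\le M+L,\qquad |D|\le Q+MQ/L. \tag{4}$$

A parent of an occurrence computed in phase $i$ either lies in $D_i$ or was itself computed in phase $i$. Hence a walk from such an occurrence later visits $D_i$.

**The walk.** Choose $x$ uniformly and start the walk at the first occurrence of $(C,x)$, which is a computed one. For any label $(J,y)$ we have $\sum_xh(C,x)=1$. By Lemma 2, each occurrence is visited with probability at most $2^{-W}$. The expected number of visits to $D$ is therefore at most $|D|2^{-W}$.

**Runs.** Along the walk, the prefix decreases from $C$ to $\emptyset$. We divide the walk into *runs*. A run starts at a computed occurrence with some prefix $I$. It ends at the last occurrence whose prefix $J$ satisfies $w(I\setminus J)\le k$. If this is not the end of the walk, that occurrence is a computed one and starts the next run.

All parents of an occurrence have the same prefix. We can therefore tell that a run ends without looking at the next random choice.

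A compute step of width $a$ needs $2^a\le M<2^{k+1}$ operands, so $a\le k$. Thus every run makes progress. The sets $I\setminus J$ of the runs, in reverse order, form a $k$-split of $C$. The number $R$ of runs is consequently always at least $s_k$.

**Good runs.** Call a run *good* if it visits $D$ after its starting occurrence. Different good runs account for different visits.

Condition on the walk up to the start of a run, and suppose the starting occurrence has prefix $I$ and was computed in phase $i$. The walk later visits $D_i$. If the run is not good, this visit is at a label $(J,y)$ with $w(I\setminus J)\ge k+1$. By Lemma 2, (4) and a union bound, this has probability at most

$$\lambda=\frac{M+L}{2^{k+1}}.$$

For each $a$, the probability that the $a$-th run exists and is good is thus at least $(1-\lambda)\Pr[R\ge a]$. Summing over $a$ gives

$$(1-\lambda)s_k\le(1-\lambda)\,\mathbb E[R]\le|D|\,2^{-W}. \tag{5}$$

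Combining (4) and (5) proves (3). Taking $M=2^k$ and $L=2^{k-1}$ gives the constant $1/12$. The upper bound is (2). ∎

The constant approaches 1 if the competing schedule has a slightly smaller cache. For integers $1\le j\le(k+1)/2$, take $M=2^{k+1-2j}$ and $M+L=2^{k+1-j}$ in (3). Then

$$Q^*(2^{k+1-2j})\ge(1-2^{-j})^2\,2^Ws_k .$$

Combining the two theorems gives the main result.

**Corollary 1.** *For every circuit, windowed splitting with an integer $r\ge1$, followed by tiled execution, makes at most $24(1+r)\,Q^*(2^k)$ loads with a cache of $2^k$ amplitudes. For every $\delta>0$, a constant factor is therefore achieved with planning time $O(2^{\delta W}m)$.*

The plan depends only on the qubits that each gate touches. It can be reused for all inputs and weights during training.

### C. Limits of Polynomial-Time Splitting

**Theorem 3.** *Let $k$ be part of the input. Assuming the Unique Games Conjecture, it is NP-hard to approximate $s_k$ within any constant factor, even for circuits of CNOT gates.*

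The proof is in Appendix A. The theorem applies to every polynomial-time heuristic, including the greedy rule of [1]. Appendix B gives an unconditional separation from two natural rules.

## V. Conclusion

The minimum number of groups determines the memory traffic of a circuit up to a constant. Windowed splitting comes within a constant of that minimum in less time than one simulation. For connected groups, Proposition 1 also solves the optimal splitting problem posed in [1], in time linear in the number of gates.

The proven constants are large. For $r=6$, Corollary 1 gives a factor of 168. The guarantee is most informative for wide groups, and less so for the three to six qubits typical of Qandle. Its effect on wall-clock time remains to be measured. Other open questions are whether a ratio below 2 is possible in time $2^{O(W)}m$, and whether the splitter can exploit diagonal and controlled gates.

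## Appendix: Expanded Evaluation

### A. Proof of Theorem 3

For a digraph with $N$ vertices, let $f$ be the size of a minimum feedback vertex set. We use the following consequence of Svensson's theorem [15, Theorem 1.1]. Assuming the Unique Games Conjecture, for every $\eta>0$ it is NP-hard to distinguish $f\le\eta N$ from $f\ge(1-\eta)N$. Vertices with loops can be deleted beforehand by adjusting $\eta$.

A recent preprint [16] proves constant-factor hardness for $f$ without the conjecture. Our reduction needs the gap in the form above, so we keep the assumption.

**Construction.** Let $H=(V,E)$ be loop-free with maximum total degree $\Delta\ge1$. Fix an integer $T\ge2$, and put $c=T\Delta+1$ and $k=2c-1$.

Each tuple $v\in V^T$ receives a *core* of $c$ qubits, the first of which is its *hub*. A *sweep* applies gates to the core pairs

$$(1,2),(2,3),\dots,(c-1,c),(c-2,c-1),\dots,(1,2).$$

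A *lock* consists of $\rho=(T+1)N^T$ consecutive sweeps.

Whenever tuples $u,v$ differ only in coordinate $t$ and $(u_t,v_t)\in E$, add a *messenger* qubit for coordinate $t$. It has two gates: a *send* with the hub of $u$, followed by a *receive* with the hub of $v$.

For $t=0,\dots,T$, *stage $t$* of a tuple consists of its receives for coordinate $t$, one lock, and its sends for coordinate $t+1$. Stage 0 has no receives and stage $T$ has no sends. The circuit lists stage 0 of all tuples, then stage 1, and so on.

The gates of one tuple form a directed path of wires and have width at most $c+T\Delta=k$. The circuit has polynomial size for fixed $T$. We claim that

$$s_k=N^T\left(1+\frac{Tf}{N}\right). \tag{6}$$

**Upper bound.** Let $Z$ be a minimum feedback vertex set. For $z\notin Z$, let $\alpha(z)=\beta(z)\in\{1,\dots,N\}$ be its position in a topological order of $H-Z$. For $z\in Z$, put $\alpha(z)=0$ and $\beta(z)=N+1$. Every arc $(y,z)$ then satisfies $\alpha(y)<\beta(z)$.

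Give stage $t$ of $v$ the value

$$\phi(v,t)=\sum_{i\le t}\beta(v_i)+\sum_{i>t}\alpha(v_i).$$

This is nondecreasing in $t$, and it increases from $t-1$ to $t$ exactly when $v_t\in Z$. For a messenger from $u$ to $v$ in coordinate $t$,

$$\phi(v,t)-\phi(u,t-1)=\beta(v_t)-\alpha(u_t)>0.$$

Group the stages of each tuple by their value, and sort all groups by value. This is a $k$-split with $N^T+TfN^{T-1}\le\rho$ groups.

**Lower bound.** Take an optimal split, which has at most $\rho$ groups. Along a lock, the group index changes fewer than $\rho$ times. Some sweep of the lock therefore lies within one group. Let $\ell(v,t)$ be the index of such a group for stage $t$ of $v$.

This group touches the entire core of $v$. Since $2c>k$, different tuples have different indices. The index $\ell(v,t)$ is nondecreasing in $t$. A messenger from $u$ to $v$ in coordinate $t$ forces $\ell(u,t-1)<\ell(v,t)$.

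Fix $t$ and all coordinates except $v_t$. Among the values of $v_t$ with $\ell(v,t-1)=\ell(v,t)$, the index strictly increases along arcs of $H$. These values induce an acyclic graph, so at least $f$ values have $\ell(v,t-1)<\ell(v,t)$.

Summing over $t$ and the other coordinates gives at least $TfN^{T-1}$ increases. The number of distinct indices is $N^T$ plus the number of increases. This proves (6).

**The gap.** Take $\eta=1/T$. By (6), the two cases give $s_k\le2N^T$ and $s_k\ge TN^T$. Their ratio is at least $T/2$, and $T$ is an arbitrary constant. ∎

### B. Greedy Rules

Let $p\ge2$ and $k=2p+1$. Take disjoint cores $P_1,\dots,P_p,K_1,\dots,K_p$ of $p+1$ qubits each, and further qubits $e_{ij}$ for $1\le i,j\le p$. For $i=1,\dots,p$, apply:

1. $p-i+1$ gates on $P_i\cup\{e_{i1},\dots,e_{ip}\}$;
2. for each $j$ in turn, $p+1$ gates on $K_j\cup\{e_{ij}\}$.

No group can contain two cores. Using one group for each $P_i$ and then one for each $K_j$ gives $s_k=2p$.

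A splitter that keeps the listed order needs $p(p+1)$ groups, since consecutive batches use different cores. A splitter that always takes the executable group with the most gates also uses $p(p+1)$. After $P_i$, it prefers each newly available batch of $p+1$ gates to $P_{i+1}$.

Both rules therefore lose a factor $(k+1)/4$. By Theorem 2, their traffic is $\Omega(k)$ times the optimum.

### C. Other Memory Models

**Batches.** With $B$ independent inputs, start the walk at a uniformly random output of the whole batch. Each occurrence is then visited with probability at most $2^{-W}/B$. Both bounds in Theorem 2 are multiplied by $B$.

**Cache lines.** Suppose transfers move lines of $2^b$ amplitudes, where $2b\le k$. The lower bound is divided by $2^b$.

For the upper bound, pad each group to $k$ qubits. One traversal, with tiles on at most $2b$ qubits, swaps qubits of the group into the $b$ lowest address bits. A second applies the group, and a third undoes the swap. The optimum is thus $\Theta(2^{W-b}s_k)$ line loads.

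**Distributed memory.** Let each processor hold at most $M$ values. Distribute the input without duplication, and let $Q$ count received values. The parent of a received occurrence is the sender's copy.

Define phases separately for each processor. The initial contents add $2^W$ to the bound on $|D|$ in (4), and (5) is unchanged. For $k\ge2$, $M=2^k+1$ and $L=2^{k-1}-1$, this gives

$$Q\ge 2^W(s_k-4)/24.$$

Conversely, $2^{W-k}$ processors can execute an optimal split with at most $2^Ws_k$ transfers. They redistribute the state once per group, using the spare cell to follow the cycles of the permutation.

**Diagonal qubits.** Atlas [7] does not count qubits on which a gate is diagonal, such as controls. Theorem 2 uses only that each gate mixes amplitudes along a fixed set of qubits. It remains valid if $q(g)$ omits the diagonal qubits in the definitions of both splits and schedules, with the dependency order unchanged. We do not claim Theorem 1 for this variant.
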